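# Capture and escape of colliding kink-antikink stripes in the two-dimensional sine-Gordon equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a kink stripe and an antikink stripe of the two-dimensional sine-Gordon equation that carry independent undulations of order-one amplitude and wavelength of order $1/\varepsilon$, and that collide under their mutual attraction. We obtain an explicit reduced description and prove, for well-prepared data, that it approximates the full field uniformly before, during and after the collision. The separation of the stripes first obeys a Liouville equation, which determines a spacelike collision curve of curvature $\varepsilon\kappa$. The collision is inelastic at leading order. Segments with $\kappa>0$ are captured into a breather orbit of frequency $\pi\sqrt{\varepsilon\kappa}$. Segments with $\kappa<0$ are ejected with speed $\pi\sqrt{\varepsilon|\kappa|}$, even if the stripes start from rest. For periodic undulations, both outcomes occur unless the collision is simultaneous along the whole stripe.

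## 1. Introduction

The elastic collision of a kink (K) with an antikink (AK) is among the best known features of the sine-Gordon (sG) equation. In one dimension (1D), the attraction between the two [1] and the effect of weak perturbations on their collision [2–4] have long been understood. For non-integrable models on the line, there are also rigorous results on strongly interacting K-AK pairs [5] and on slow kink-kink collisions [6].

In two dimensions (2D), most of the theory concerns a single front. Planar and radial kinks have been studied through reduced models and simulations [7,8]. The motion of one interface along a timelike minimal surface has been proved for suitably prepared data [9,10]. Very recently, the planar $\phi^4$ kink was shown to be asymptotically stable under odd perturbations [11].

Less is known about two fronts. Simulations show that transverse fluctuations break up colliding sG walls, and that some segments are captured while others pass through [12]. The work closest to ours is that of Carretero-González et al. [13], who derived a variational approximation (VA) for interacting K-AK stripes and tested it numerically. That reduction requires the stripes to be mirror images of each other, is intended for times before they touch, and has no error estimate.

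Here we remove these three restrictions in the long-wave regime, and find a law that predicts the fate of each segment from the initial data. To our knowledge, neither this law nor a rigorous description of a collision of curved sG stripes has been given before.

The paper is organized as follows. In Sec. 2 we reduce and solve the dynamics of the approaching stripes. In Sec. 3 we obtain the collision law, state the main theorem and discuss its consequences. Section 4 contains our conclusions and some open problems. The theorem is proved in the appendices.

## 2. Kink-antikink stripes before the collision

### 2.1. Preliminaries

Write $\Box=\partial_t^2-\partial_y^2$ and $Q(f,h)=f_th_t-f_yh_y$. The 2D sG equation is
$$
\mathcal R(u)\equiv\Box u-u_{xx}+\sin u=0. \tag{1}
$$
Let $K(x)=4\tan^{-1}e^x$. A kink at $q_1=X-\xi$ and an antikink at $q_2=X+\xi$ are described by
$$
U(q)=K(x-q_1)-K(x-q_2)=4\tan^{-1}\left[\sinh\xi\,\operatorname{sech}(x-X)\right]. \tag{2}
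$$
We set $\varphi_i=\partial U/\partial q_i$, and primes on $\varphi_i$ denote further derivatives in $q_i$. The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(dx)$.

For constant $X$ and $\sinh\xi=t$, Eq. (2) is an exact solution of energy $16$. It is the separatrix between breathers and unbound pairs. Substituting it into Eq. (1) gives, for every $q$,
$$
-U_{xx}+\sin U=g(\xi)(\varphi_2-\varphi_1)-\operatorname{sech}^2\!\xi\,(\varphi_1'+\varphi_2'),\qquad g(\xi)=\operatorname{sech}^2\!\xi\,\tanh\xi. \tag{3}
$$
Hence, for arbitrary positions $q_i(t,y)$, we have the exact identity
$$
\mathcal R(U)=\sum_i\left(A_i\varphi_i+e_i\varphi_i'\right),\qquad A_i=\Box q_i+(-1)^ig(\xi),\qquad e_i=Q(q_i,q_i)-\operatorname{sech}^2\!\xi. \tag{4}
$$
The masses of the relative and center motions are
$$
M=\|\varphi_2-\varphi_1\|^2=16+\frac{32\xi}{\sinh2\xi},\qquad \tilde M=\|\varphi_1+\varphi_2\|^2=32-M.
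$$
Since the separatrix has energy $16$, the static energy of $U$ is $\mathcal V=16-\frac12M\operatorname{sech}^2\xi$. For $X=0$, projecting Eq. (4) on $\varphi_2-\varphi_1$ gives the fixed-width VA of Ref. [13], namely $M\Box\xi+\frac12M_\xi Q(\xi,\xi)+\mathcal V_\xi=0$.

### 2.2. Reduced dynamics for non-symmetric stripes

Line tension and attraction are comparable when the wavelength is of order $e^{|\xi|}$. We therefore introduce $(T,Y)=\varepsilon(t,y)$ and define $q^*$ by
$$
X^*=\Xi(T,Y),\qquad \sinh\xi^*=\psi^*=\varepsilon^{-1}\Psi(T,Y),
$$
where
$$
\Xi_{TT}=\Xi_{YY},\qquad \Psi(\Psi_{TT}-\Psi_{YY})=\Psi_T^2-\Psi_Y^2-1. \tag{5}
$$
The four initial functions are smooth, have a common period in $Y$, and satisfy $\Psi(0,Y)<0$. They are otherwise arbitrary, so each stripe has its own shape and velocity. The case $\Psi(0,Y)>0$ follows from $u\to-u$. A direct calculation gives
$$
A_i(q^*)=\frac{(-1)^i\Box\psi^*}{(1+\psi^{*2})^{3/2}},\qquad Q(\xi^*,\xi^*)-\operatorname{sech}^2\!\xi^*=\frac{\psi^*\Box\psi^*}{1+\psi^{*2}}. \tag{6}
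$$
Both quantities are small, because $\Box\psi^*=O(\varepsilon)$.

For $\phi=\ln|\Psi|$, the second of Eqs. (5) is the Liouville equation $\phi_{TT}-\phi_{YY}=-e^{-2\phi}$, whose right-hand side is the force of Ref. [1]. Its solution and singularities are classical [14], and we recall what we need.

In the variables $Y_\pm=T\pm Y$, the equation reads $\Psi_+\Psi_--\Psi\Psi_{+-}=1/4$. Differentiating shows that $\Omega_\pm=\Psi_{\pm\pm}/\Psi$ depends only on $Y_\pm$, and so is fixed by the initial data. Consequently,
$$
\Psi=\sum_{i,j=1}^2c_{ij}\,z_i^+(Y_+)\,z_j^-(Y_-), \tag{7}
$$
where $z_{1,2}^\pm$ are fundamental solutions of the linear equations $z''=\Omega_\pm z$. Their Wronskians are constant, so Eq. (7) is a smooth solution for all $T$.

Where $\Psi=0$ we have $\Psi_T^2-\Psi_Y^2=1$. The zero set thus consists of graphs over the $Y$-axis with slope less than one in modulus. We call the first such graph in $T>0$ the *collision curve* $\Gamma$, and write it as $T=T_c(Y)$ or $t=t_c(y)$.

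Stripes released from rest always collide. Indeed, while $\Psi\neq0$, Jensen's inequality gives $\bar\phi''\le-e^{-2\bar\phi}$ for the $Y$-average of $\phi$. This forces $\bar\phi\to-\infty$ in finite time.

## 3. Stripe collisions

### 3.1. Energy balance at the collision curve

Although Eq. (7) continues smoothly across $\Gamma$, the sG field does not follow this continuation for long. We first explain why by a formal calculation, which is justified in Appendix C.

Let $s$ be the Minkowski arclength along $\Gamma$, and let $\tau$ be the proper time from $\Gamma$ along its future-directed normals. Then $dt^2-dy^2=d\tau^2-J^2ds^2$, where
$$
J=1+\varepsilon\kappa\tau,\qquad \kappa=\frac{T_c''}{(1-T_c'^2)^{3/2}}, \tag{8}
$$
and $\kappa$ is evaluated at the foot of the normal. Equation (1) becomes
$$
u_{\tau\tau}+\frac{\varepsilon\kappa}{J}u_\tau-u_{xx}+\sin u=f,\qquad f\equiv\frac1J\Big(\frac{u_s}{J}\Big)_s. \tag{9}
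$$
Curvature therefore acts as friction of either sign. A term of this type is familiar from boost-invariant collisions of vacuum bubbles [15]. The energy $\mathcal E=\int(\frac12u_\tau^2+\frac12u_x^2+1-\cos u)\,dx$ obeys
$$
\mathcal E_\tau=-\frac{\varepsilon\kappa}{J}\|u_\tau\|^2+\langle f,u_\tau\rangle. \tag{10}
$$

Near $\Gamma$ we have $\psi^*\approx\tau$. The field is thus close to the separatrix
$$
u^\circ=4\tan^{-1}[\tau\operatorname{sech}(x-X^\circ)],
$$
where $X^\circ(s)$ is the value of $X^*$ on $\Gamma$. For this profile,
$$
\int_{-\infty}^\infty\|u^\circ_\tau\|^2d\tau=\iint\frac{16\operatorname{sech}^2x}{(1+\tau^2\operatorname{sech}^2x)^2}\,d\tau\,dx=8\pi^2. \tag{11}
$$
This integral is known from the theory of fluxon annihilation in damped Josephson junctions [3,4].

Neglecting $f$, the collision changes $\mathcal E$ by $-8\pi^2\varepsilon\kappa$. This far exceeds the initial kinetic and binding energies, which are $O(\varepsilon^2)$. A well-separated pair has $\mathcal E\approx16+8(\xi_\tau^2-\operatorname{sech}^2\xi)$. After the collision we therefore expect $\psi=\sinh\xi$ to satisfy
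$$
\psi_\tau^2=1+E\psi^2,\qquad E\equiv-\pi^2\varepsilon\kappa .
$$
The solution is
$$
\psi^+=\begin{cases}\dfrac{\sin(\pi\sqrt{\varepsilon\kappa}\,\tau)}{\pi\sqrt{\varepsilon\kappa}},&\kappa>0,\\[2mm] \tau,&\kappa=0,\\[1mm] \dfrac{\sinh(\pi\sqrt{\varepsilon|\kappa|}\,\tau)}{\pi\sqrt{\varepsilon|\kappa|}},&\kappa<0.\end{cases} \tag{12}
$$

### 3.2. Validity of the reduction

We pose Eq. (1) for $x\in\mathbb R$, with the periodicity in $y$ inherited from $\Psi$ and $\Xi$.

**Theorem.** *Let $\Psi$ and $\Xi$ be as in Sec. 2.2, and suppose that $\Psi$ vanishes at some positive time. Fix $0<\delta<1/4$ and $\Lambda>1$. There exist a constant $C$, an integer $m$ and, for all small $\varepsilon$, smooth initial data differing uniformly by $O(\varepsilon^2)$ from those of $U(q^*)$, with the following property. Every solution $u$ of Eq. (1) with smooth data within $\varepsilon^m$ of these in $H^m\times H^m$ satisfies:*

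*(i) For $0\le t\le t_c(y)$,*
$$
\sup_x\left|u-4\tan^{-1}\left[\psi^*\operatorname{sech}(x-X^*)\right]\right|\le\frac{C\varepsilon^{1-\delta}}{1+t_c(y)-t}. \tag{13}
$$

*(ii) At every point with $0\le\tau\le\Lambda\varepsilon^{-1/2}$ and $\varepsilon\kappa\tau^2\le1-1/\Lambda$,*
$$
\sup_x\left|u-4\tan^{-1}\left[\psi^+\operatorname{sech}(x-X^*)\right]\right|\le C\varepsilon^{1-\delta}(1+\tau). \tag{14}
$$

In particular, the error is $O(\varepsilon^{1/2-\delta})$ throughout. Up to terms of order $\varepsilon^4|\ln\varepsilon|^C$, the prepared data are those of
$$
U(q^*)+\sum_ie_i\zeta_i,\qquad \zeta_i=-\tfrac12(x-q_i)\varphi_i. \tag{15}
$$
To first order, this correction gives each stripe its own inverse width $1+e_i/2$.

### 3.3. Capture and escape

Where $\kappa>0$, the stripes pass through each other and turn around at $\tau\approx1/(2\sqrt{\varepsilon\kappa})$. They then fall back towards a second collision near $\tau=1/\sqrt{\varepsilon\kappa}$, and the theorem covers any fixed fraction of this flight. The largest half-separation is $\frac12\ln(1/\varepsilon)+O(1)$, which is asymptotically half the initial one.

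Where $\kappa<0$, the stripes follow an unbound orbit with asymptotic speed $\pi\sqrt{\varepsilon|\kappa|}$, up to any fixed multiple of the time $\varepsilon^{-1/2}$. In both cases the continuation of Eq. (7), which gives $\psi^*\approx\tau$, makes an error of order one on this time scale.

Moreover, $\varepsilon\kappa=\frac{d}{ds}\tanh^{-1}T_c'$, so over one period
$$
\oint\kappa\,ds=0.
$$
Unless $T_c$ is constant, *both capture and escape occur*, and the energy lost by the captured segments balances that gained by the ejected ones. Equation (12) thus gives a quantitative long-wave mechanism for partial capture of the kind observed in Ref. [12].

As an example, release the stripes from rest with $\Psi(0,Y)=-\exp(d\cos kY)$, where $d>0$ is small. Linearizing Eq. (5) gives
$$
\Psi=-\cos T-d\left(\cos T\cos kT+k^{-1}\sin T\sin kT\right)\cos kY+O(d^2).
$$
It follows that
$$
T_c=\frac\pi2+\frac dk\sin\frac{k\pi}2\cos kY+O(d^2),\qquad \kappa=-dk\sin\frac{k\pi}2\cos kY+O(d^2).
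$$
For $0<k<2$, the initially closest segments are captured and the most distant ones escape. For $2<k<4$ the roles are reversed.

## 4. Conclusions & Future Work

We have followed non-symmetric K-AK stripes through their collision, with uniform error bounds. The approach is solved by linear ordinary differential equations. The subsequent motion is decided by a single function, the curvature of the collision curve.

The result is asymptotic as $\varepsilon\to0$ and, like the single-interface theorem of Ref. [10], concerns well-prepared data. It would be useful to admit the uncorrected ansatz (2) as initial data, and to test Eq. (12) numerically at moderate $\varepsilon$. The theorem says nothing about the second collision or the limit $t\to\infty$. Whether the captured segments develop into the localized structures seen in Refs. [12,13] remains open.

## Appendix A. Linearization about a K-AK pair

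Two general ideas in the proof come from earlier work. One is to linearize about an approximate solution of very high order, as in Refs. [6,10]. The other is to correct the energy by a localized momentum, which is standard for multi-solitons (see, e.g., Ref. [5]).

Smooth solutions of Eq. (1) are global, so only estimates are needed. We write
$$
S=\varepsilon s,\qquad \sigma=\varepsilon\tau,\qquad \partial=(\partial_\tau,\partial_s),\qquad \rho=(1+\tau^2)^{-1/2}.
$$
Constants in $\lesssim$, $\simeq$ and $O(\cdot)$ are independent of $\varepsilon$, which is taken small after all other parameters are fixed.

**Coordinates.** We first extend $(\tau,s)$ back to $t=0$. For $|\sigma|\le2\sigma_0$, with $\sigma_0$ small, the level curves of $\tau$ are spacelike graphs $T=\mathcal T(\sigma,Y)>0$. Choose smooth nondecreasing functions $\chi_1,\chi_2$ on $[-1,\sigma_0]$ such that:

- $\chi_1\ge-2\sigma_0$, and $\chi_1(\sigma)=\sigma$ for $\sigma\ge-\sigma_0$;
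- $\chi_2(-1)=0$, $\chi_2'>0$ on $[-1,-\sigma_0]$, and $\chi_2=1$ for $\sigma\ge-\sigma_0/2$.

The curves $T=\chi_2(\sigma)\mathcal T(\chi_1(\sigma),Y)$ form a spacelike foliation. Keep $s$ constant along its orthogonal trajectories. The metric becomes $N^2d\tau^2-J^2ds^2$, with $N,J$ smooth positive functions of $(\sigma,S)$. The line $t=0$ is $\tau=-1/\varepsilon$, and nothing has changed near $\Gamma$. With $\mu=J/N$ and $\nu=NJ$, we have $\nu\Box v=(\mu v_\tau)_\tau-(v_s/\mu)_s$.

**The linearized operator.** Set $L=-\partial_x^2+\cos U$ and $P=\Box+L$. Then
$$
\mathcal R(U+W)=\mathcal R(U)+PW+\mathcal N(W),\qquad \mathcal N(W)=\sin(U+W)-\sin U-W\cos U.
$$

**Lemma 1.** *Let $|\xi|$ be large. In every $H^k(dx)$, and with all $q$-derivatives, $L\varphi_i=O(e^{-2|\xi|})$ and*
$$
L\zeta_i+\varphi_i',\quad\langle\varphi_i,\varphi_j\rangle-8\delta_{ij},\quad\langle\varphi_i',\varphi_j\rangle\ =\ O(|\xi|e^{-2|\xi|}).
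$$
*Moreover, $\langle Lv,v\rangle\gtrsim\|v\|_{H^1}^2$ for $v\perp\varphi_1,\varphi_2$.*

*Proof.* Differentiating Eq. (3) in $q_i$ gives the bound on $L\varphi_i$. The next bounds follow from $L\zeta_i+\varphi_i'=-\frac12(x-q_i)L\varphi_i$ and $K'=2\operatorname{sech}x$.

The one-kink operator $-\partial_x^2+1-2\operatorname{sech}^2x$ has kernel spanned by $K'$, and its remaining spectrum is $[1,\infty)$. A quadratic partition of unity varying on $|x-X|\le|\xi|/2$ therefore gives $\langle Lv,v\rangle\ge(1-o(1))\|v\|^2$ for $v\perp\varphi_1,\varphi_2$. Finally, $\|v_x\|^2\le\langle Lv,v\rangle+\|v\|^2$. ∎

Call $q(\tau,s)$ *admissible* if $\operatorname{sech}\xi\simeq\rho$, $|\partial q|\lesssim\rho$ and $|\partial^2q|\lesssim\rho^2$. Let $\chi$ be smooth and odd, with $\chi=1$ on $[1,\infty)$. For large $|\tau|$ and a constant $h\ge1$, define
$$
B=\partial_\tau+\beta\partial_x,\qquad\beta=X_\tau+|\xi|_\tau\,\chi\big((x-X)/h\big),
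$$
$$
H=\frac\mu2\|v_\tau\|^2+\frac1{2\mu}\|v_s\|^2+\frac\nu2\langle Lv,v\rangle+\mu\langle v_\tau,\beta v_x\rangle,\qquad G=\frac1\mu\langle v_s,Bv\rangle.
$$
Multiplying $\nu Pv$ by $Bv$ and integrating in $x$ gives
$$
\begin{aligned}H_\tau-G_s={}&\nu\langle Pv,Bv\rangle+\frac\nu2\langle(B\cos U)v,v\rangle\\&+O\Big(\varepsilon\|\partial v\|^2+\varepsilon|\langle Lv,v\rangle|+\rho^2\|\partial v\|\|v_x\|+\frac\rho h\int_{|x-X|\le h}\big(|\partial v|^2+v_x^2+v^2\big)dx\Big).\end{aligned} \tag{A.1}
$$
Here $BU=\sum_i(q_{i\tau}-\beta)\varphi_i$, and the $i$-th term vanishes unless $|x-q_i|\ge|\xi|-h$. Since $|\sin U|\le|\varphi_1|+|\varphi_2|$ and $|\varphi_1\varphi_2|\lesssim\rho^2$, we obtain
$$
|B\cos U|\lesssim\rho^3e^{2h}. \tag{A.2}
$$

**Lemma 2.** *Let $q$ be admissible on $[\tau_1,\tau_2]\subset[-r,r]$, where $2\le r\le1/\varepsilon$. With norms taken in $L^2(dx\,ds)$, suppose that $\|Pv\|\lesssim\rho\|\partial v\|+\rho^2\|v\|+F$ for a constant $F$. Then*
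$$
\|(v,v_x,\partial v)(\tau_2)\|\lesssim r^C\big(\|(v,v_x,\partial v)(\tau_1)\|+F\big),
$$
*where $C$ depends only on the constants in the hypotheses.*

*Proof.* On a bounded $\tau$-interval, the usual energy estimate costs a constant factor. For large $|\tau|$, take $h=1$ and let $v^\perp$ be the part of $v$ orthogonal to $\varphi_1,\varphi_2$. By Lemma 1, for a large constant $C'$,
$$
\tilde H\equiv H+C'\rho^2\|v\|^2\simeq\|\partial v\|^2+\|v^\perp\|_{H^1}^2+\rho^2\|v\|^2.
$$
On $|x-X|\le1$, both $\varphi_i$ and $\partial_x\varphi_i$ are $O(\rho)$, so the integral in Eq. (A.1) is $O(\tilde H)$. Also $\|Bv\|+\rho\|v_x\|\lesssim\tilde H^{1/2}$ and $\partial_\tau(\rho^2\|v\|^2)\lesssim\rho\tilde H$.

Using Eq. (A.2) and $\varepsilon\lesssim\rho$, we find that $I=\oint\tilde H\,ds$ obeys $I'\lesssim\rho I+FI^{1/2}$. Since $\int\rho\,d\tau\lesssim\ln r$, Gronwall's inequality gives the claim. ∎

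## Appendix B. The approach and the collision

Let $R=\varepsilon^{-\theta}$, where the small number $\theta>0$ is fixed at the end of Appendix C.

### B.1. Approximate solutions of arbitrary order

On $-1/\varepsilon\le\tau\le-R$, let $\mathcal S_n$ be the class of functions $z$ such that, for all $j$ and $k$,
$$
|(\tau\partial_\tau)^j\partial_S^kz|\lesssim\varepsilon\rho^n|\ln\varepsilon|^{C},
$$
with constants depending on $j,k$. For functions of $x$, we require this in every Sobolev norm in $x$. Since $\varepsilon\lesssim\rho$,
$$
\partial\mathcal S_n\subset\mathcal S_{n+1},\qquad\mathcal S_n\mathcal S_{n'}\subset\mathcal S_{n+n'+1}. \tag{B.1}
$$
We have $\psi^*=\tau\Phi(\sigma,S)$, where $\Phi$ is smooth and positive and $\Phi(0,S)=1$. Hence $q^*$ is admissible. Equation (6) gives $A_i(q^*)\in\mathcal S_3$ and $e_i(q^*)\in\mathcal S_1$, without logarithms.

**Lemma 3.** *For every $n\ge3$ there exist $q\in q^*+\mathcal S_1$ and $W\in\mathcal S_3$ such that*
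$$
u_{\rm app}=U(q)+W_0+W,\qquad W_0=\sum_ie_i(q)\zeta_i(q),
$$
*satisfies $\mathcal R(u_{\rm app})\in\mathcal S_n$. The functions $q$ and $q^*$ have the same Cauchy data at $t=0$.*

*Proof.* By Eq. (4),
$$
\mathcal R(u_{\rm app})=\sum_iA_i\varphi_i+LW+\Big[\Box(W_0+W)+\sum_ie_i(L\zeta_i+\varphi_i')+\mathcal N(W_0+W)\Big]. \tag{B.2}
$$
For $q=q^*$ and $W=0$, this lies in $\mathcal S_3$.

Suppose that it equals $\sum_i F_i\varphi_i+F^\perp\in\mathcal S_n$, with $n\ge3$ and $F^\perp\perp\varphi_1,\varphi_2$. We add $\alpha$ to $\xi$ and $c$ to $X$, where
$$
\Box\alpha-\frac{2\alpha}{\psi^{*2}}=\frac{F_1-F_2}2,\qquad\Box c=-\frac{F_1+F_2}2,
$$
with zero data at $t=0$. After multiplication by $N^2$, both equations take the form
$$
z_{\tau\tau}-\mu^{-2}z_{ss}-b\tau^{-2}z=O(\varepsilon)\partial z+O(\varepsilon\rho)z+\tilde F,\qquad b\in\{0,2\},\quad\tilde F\in\mathcal S_n.
$$
Put $r=-\tau$ and $I=\oint(z_\tau^2+\mu^{-2}z_s^2+2z^2/r^2)\,dS$. The inequality
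$$
\frac{8|zz_\tau|}{r^2}+\frac{4z^2}{r^3}\le\frac4r\Big(z_\tau^2+\frac{2z^2}{r^2}\Big)
$$
gives $I_\tau\le(4/r+C\varepsilon)I+CI^{1/2}\sup_S|\tilde F|$. Therefore, up to logarithms,
$$
I^{1/2}\lesssim r^{-2}\int_r^{1/\varepsilon}\varepsilon\, r_1^{2-n}\,dr_1\lesssim\varepsilon r^{1-n}.
$$
The same bound follows inductively for $\partial_S^kz$, because the top-order commutator is $O(1)\partial_s^2\partial_S^{k-1}z=O(\varepsilon)\partial_s\partial_S^kz$. Higher $\tau$-derivatives are read off from the equation. Thus $\alpha,c\in\mathcal S_{n-2}$.

Next, add to $W$ the function $W_1\perp\varphi_1,\varphi_2$ for which $LW_1+F^\perp\in\operatorname{span}(\varphi_1,\varphi_2)$. Lemma 1 and elliptic regularity give $W_1\in\mathcal S_n$ and $LW_1+F^\perp\in\mathcal S_{n+2}$.

We now use Eq. (B.1) and $g'(\xi^*)=-2/\psi^{*2}+O(\rho^4)$. Modulo $\mathcal S_{n+2}$, the term $\sum_i A_i\varphi_i$ changes by $-\sum_i F_i\varphi_i$, and $LW$ changes by $-F^\perp$. The quantities $e_i$ and $W_0+W$ change by elements of $\mathcal S_n$, so the bracket in Eq. (B.2) changes by an element of $\mathcal S_{n+2}$. The new residual is therefore in $\mathcal S_{n+2}$. ∎

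### B.2. The exact solution for $\tau\le-R$

We take the data of $u_{\rm app}$ as the prepared data of the theorem. They have the form stated at Eq. (15). The difference $v=u-u_{\rm app}$ solves
$$
Pv=(\cos U-\cos u_{\rm app})v-\mathcal R(u_{\rm app})+O(v^2).
$$
For small $\varepsilon$, the function $q$ is admissible and $|u_{\rm app}-U|\lesssim\rho^2$, with constants independent of $n$. The residual is $O(\varepsilon^{\theta n})$ in every $H^k(dx\,ds)$.

Multiply the equation by $N^2$ and apply $\partial_s^i\partial_x^j$. The commutator contains a term $O(\varepsilon)\partial_s(\partial_s^i\partial_x^jv)$, which Lemma 2 allows. Its other terms are controlled by the estimates with smaller $i+j$, or with the same $i+j$ and smaller $i$. Induction then gives, for $2\le k<m$,
$$
V_k\equiv\sup_\tau\|(v,v_x,\partial v)\|_{H^k}\lesssim\varepsilon^{-C_k}\left(\varepsilon^m+\varepsilon^{\theta n}+V_k^2\right)
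$$
as long as $V_k\le1$. The exponent $C_k$ is independent of $n$ and $m$.

By continuity, $V_k$ is smaller than any prescribed power of $\varepsilon$ once $n$ and $m$ are large. Since $u_{\rm app}-U(q^*)\in\mathcal S_1$ and $|\tau|\simeq t_c(y)-t$, this proves Eq. (13) for $\tau\le-R$.

### B.3. The collision zone $|\tau|\le R$

The separatrix $u^\circ=U(q^\circ)$, with $\sinh\xi^\circ=\tau$, has admissible parameters. By Eq. (9), $\mathcal R(u^\circ)=O(\varepsilon)$ together with all its $S$-derivatives.

Now put $v=u-u^\circ$, so that $Pv=-\mathcal R(u^\circ)-\mathcal N(v)$. Since $q^*-q^\circ=O(\varepsilon|\tau|)$, Sec. B.2 shows that $(v,v_x,\partial v)$ is $O(\varepsilon R)$ at $\tau=-R$, with any fixed number of $S$-derivatives.

Apply Lemma 2 successively to $\partial_S^jv$, using the measure $dx\,dS$. The top-order commutator is $O(\varepsilon^2R)\partial_s\partial_S^jv$, and the others involve fewer $S$-derivatives. The norm $V$ of $(v,v_x,\partial v)$ in $L^\infty_\tau H^k_SL^2_x$ thus satisfies $V\lesssim R^{C_k}(\varepsilon R+V^2)$ while $V\le1$. For small $\theta$, a continuity argument closes this estimate.

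By Sobolev embedding, for every $k_0\ge2$ there is $C_0\ge2$, independent of $\theta$, such that
$$
\sup_s\|\partial_S^j(v,v_x,\partial v)\|\lesssim\varepsilon R^{C_0},\qquad j\le k_0,\quad|\tau|\le R. \tag{B.3}
$$

## Appendix C. The stripes after the collision

We combine two estimates. The first propagates transverse regularity but allows polynomial growth. The second removes that growth by using the energy and momentum balances, at the cost of derivatives.

### C.1. Modulation equations

Define $q^+$ by $X^+=X^\circ$ and $\sinh\xi^+=\psi^+$. In the region of part (ii), $\psi^+/\tau$ is a smooth function of $E\tau^2$, bounded above and away from zero. Hence $q^+$ is admissible. From $\psi^+_{\tau\tau}=E\psi^+$ and $(\psi_\tau^+)^2=1+E(\psi^+)^2$ we obtain, with all $S$-derivatives,
$$
A_i(q^+)=O(\varepsilon\rho),\qquad e_i(q^+)-E=O(\varepsilon\rho^2). \tag{C.1}
$$

For $\tau\ge R$, as long as $u$ stays close to $U(q^+)$, the implicit function theorem gives a unique decomposition
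$$
u=U(q)+E\zeta+w,\qquad q=q^++a,\qquad\langle w,\varphi_i\rangle=0,
$$
with $a$ small and $\zeta=\zeta_1+\zeta_2$. Put
$$
\mathbf v=(w,w_x,\partial w,\partial a,\rho a).
$$
We write $|\mathbf v|$ for its norm at a point $(\tau,s)$, using $L^2(dx)$ for the first three entries. The norm of those three entries alone is $\mathcal W$. By Eq. (B.3), $|\partial_S^j\mathbf v|\lesssim\varepsilon R^{C_0}$ at $\tau=R$ for $j\le k_0$.

Equation (1) becomes
$$
Pw=-\sum_i\big[A_i\varphi_i+(e_i-E)\varphi_i'\big]-\Theta,\qquad\Theta=\Box(E\zeta)+E\sum_i(L\zeta_i+\varphi_i')+\mathcal N(E\zeta+w). \tag{C.2}
$$
Assume $|\mathbf v|\ll\rho$. Since $\Box q_i=A_i+O(\rho^2)$, we have $\|\Theta\|\lesssim\varepsilon|A|+\varepsilon\rho+\mathcal W^2$. Differentiating the orthogonality conditions gives
$$
\langle\Box w,\varphi_j\rangle=-2\langle Q(w,q_j),\varphi_j'\rangle-\langle w,\varphi_j'\Box q_j+\varphi_j''Q(q_j,q_j)\rangle.
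$$
Pairing Eq. (C.2) with $\varphi_j$ thus gives a linear system for $A$, with matrix close to $8\,\mathrm{Id}$. Its other terms contain no second derivatives of $w$ or $q$. Solving it, we find
$$
|A|+\|\Theta\|\lesssim\rho\,(\mathcal W+|e-E|+\varepsilon). \tag{C.3}
$$
Moreover, Eq. (C.1) gives $|e-E|\lesssim\rho(|\mathbf v|+\varepsilon)$, and
$$
\Box a_i=A_i(q)-A_i(q^+)-(-1)^i\left[g(\xi)-g(\xi^+)\right].
$$
Thus $(w,a)$ solves a semilinear system with
$$
\|Pw\|+|\Box a|\lesssim\rho\,(|\mathbf v|+\varepsilon). \tag{C.4}
$$

### C.2. Propagation of transverse regularity

Let $1\le\ell\le\varepsilon^{-1/2}$ and $Z=\ell\partial_s$. Fix a point $(\tau_2,s_0)$ in the region of part (ii), and set
$$
\|\mathbf v(\tau)\|_k^2=\frac1\ell\sum_{j\le k}\int_{|s-s_0|\le3\Lambda\varepsilon^{-1/2}-2\tau}|Z^j\mathbf v|^2\,ds.
$$
On these intervals $\kappa$ varies by $O(\varepsilon^{1/2})$, so the bounds on $q^+$ remain valid. For $k\ge1$, this is an algebra norm, and it controls $\sup_s|Z^j\mathbf v|$ for $j<k$.

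**Lemma 4.** *There is $C_1\ge1$, independent of $k$, $\ell$ and $\theta$, with the following property. Let $k\ge1$ and $R\le\tau_1\le\tau_2$. Suppose that*
$$
\|\mathbf v(\tau_1)\|_k+\varepsilon^{3/4}\ell^{-1/2}\le\omega,\qquad\ell\tau_2\,\omega\,(\tau_2/\tau_1)^{C_1}\le|\ln\varepsilon|^{-2}.
$$
*Then, for small $\varepsilon$, the decomposition persists on $[\tau_1,\tau_2]$, and $\|\mathbf v(\tau)\|_k\le C_k\,\omega\,(\tau/\tau_1)^{C_1}$.*

*Proof.* We make the bootstrap assumption $\ell\tau\|\mathbf v\|_k\le|\ln\varepsilon|^{-1}$. Put $\eta=\varepsilon^{1/2}+\rho/|\ln\varepsilon|$, so that $\int\eta\,d\tau\lesssim1$. Then $\|\mathbf v\|_k\lesssim\eta$. Since $Za=\ell a_s$, we also have the pointwise bounds
$$
|Z^jq|+|Z^j\partial q^+|\le C_k\eta,\qquad1\le j\le k.
$$

Apply $Z^j$, with $j\le k$, to the system for $(w,a)$. Three kinds of terms arise.

1. Terms linear in $\mathbf v$, with all derivatives on $\mathbf v$. As in Eq. (C.4), they are bounded by $C\rho|Z^j\mathbf v|$, with $C$ independent of $k$.
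2. All other terms containing $\mathbf v$, including $[Z^j,\cos U]w$ and the commutators with $\Box$. Each is at least quadratic in $\mathbf v$, or has a coefficient of size $C_k\eta$. Their norm is at most $C_k\eta\|\mathbf v\|_k$.
3. Source terms of pointwise size $C_k\varepsilon\rho$. Their norm is at most $C_k\rho\,\varepsilon^{3/4}\ell^{-1/2}\le C_k\rho\omega$.

For $Z^jw$ we use the energy density $H$ with $\beta=0$. For $z=Z^ja$ we use $\frac12(J|z_\tau|^2+|z_s|^2/J)+\rho^2|z|^2$. Orthogonality gives
$$
|\langle Z^jw,\varphi_i\rangle|\le C_k\eta\sum_{j'<j}\|Z^{j'}w\|.
$$
By Lemma 1, the sum of the densities is therefore equivalent to $\sum_j|Z^j\mathbf v|^2$, with constants independent of $k$ for small $\varepsilon$.

The intervals shrink at speed $2$ and $J=1+o(1)$, so the boundary terms have the favorable sign. Since $|\partial_\tau\cos U|\lesssim\rho$, the total energy $I\simeq\|\mathbf v\|_k^2$ satisfies
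$$
(I^{1/2})'\le(C_1\rho+C_k\eta)I^{1/2}+C_k\rho\omega.
$$
Gronwall's inequality gives the stated bound, which improves the bootstrap assumption. ∎

### C.3. Energy and momentum balance

Take $Z=\varepsilon^{-1/2}\partial_s$, and define $D_k(\tau)=\sup_s\sum_{j\le k}|Z^j\mathbf v|$. Let $0<\gamma\le1/8$ and $\tau_*=\varepsilon^{-1/2+3\gamma}$. We take $\theta$ so small that
$$
R^{C_0+2}|\ln\varepsilon|\le\varepsilon^{-\gamma/2}. \tag{C.5}
$$

**Lemma 5.** *If $D_2\lesssim\varepsilon^{1-2\gamma}$ on $[R,\tau_2]$, where $\tau_2\le\tau_*$, then on that interval*
$$
D_0\lesssim\tilde\varepsilon\equiv\varepsilon R^{C_0}|\ln\varepsilon|.
$$

*Proof.* We work at fixed $s$. The hypothesis gives
$$
|a_s|\lesssim\varepsilon^{1/2}\tau D_1\lesssim\varepsilon,\qquad|a_{ss}|+\|w_{ss}\|\lesssim\varepsilon\tau D_2\lesssim\varepsilon^{3/2},\qquad|a_{\tau s}|\lesssim\varepsilon.
$$
Together with Eq. (C.4), these bounds show that $q$ is admissible. They also give $\|f\|\lesssim\varepsilon^{3/2}$ in Eq. (9). By Appendix B, this bound on $f$ holds on $[-\varepsilon^{-1/2},R]$ as well.

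*Step 1: energy.* For $u=U(q)+W$, Eq. (3) and the formula for $\mathcal V$ give
$$
\mathcal E=16+\frac M2(\xi_\tau^2-\operatorname{sech}^2\!\xi)+\frac{\tilde M}2X_\tau^2+\langle U_\tau,W_\tau\rangle+O\big(\rho^2\|W\|+\|W\|_{H^1}^2+\|W_\tau\|^2\big). \tag{C.6}
$$
At $\tau=-\varepsilon^{-1/2}$, Eq. (6) and Appendix B yield $\mathcal E=16+O(\varepsilon^{3/2})$.

Next we compare $\|u_\tau\|^2$ with $\|u_\tau^\circ\|^2$. For $\tau\ge R$,
$$
\|u_\tau\|^2=M\xi_\tau^2+O(\rho\varepsilon^{1-2\gamma}),\qquad|\xi_\tau-\xi_\tau^\circ|+\rho|\xi-\xi^\circ|\lesssim\varepsilon\tau+\varepsilon^{1-2\gamma}.
$$
Hence $\|u_\tau\|^2-\|u_\tau^\circ\|^2=O(\varepsilon+\rho\varepsilon^{1-2\gamma})$. By Appendix B, the same holds on $[-\varepsilon^{-1/2},R]$. The integral of this difference is $O(\varepsilon^{1/2})$.

Integrate Eq. (10) from $-\varepsilon^{-1/2}$. Using Eq. (11), $J=1+O(\varepsilon^{1/2})$ and $\|u_\tau\|+\|u^\circ_\tau\|\lesssim\rho$, we obtain
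$$
\mathcal E=16-8\pi^2\varepsilon\kappa+O\big(\varepsilon\rho+\varepsilon^{3/2}|\ln\varepsilon|\big)=16+8E+O(\varepsilon\rho).
$$
Now put $W=E\zeta+w$ in Eq. (C.6). Orthogonality gives
$$
\langle\varphi_i,w_\tau\rangle=-q_{i\tau}\langle\varphi_i',w\rangle=O(\rho\mathcal W). \tag{C.7}
$$
Also $X_\tau^2+\mathcal W^2\lesssim\varepsilon^{2-4\gamma}\lesssim\varepsilon\rho$ and $M=16+O(\rho)$. Therefore
$$
\xi_\tau^2-\operatorname{sech}^2\!\xi=E+O(\varepsilon\rho+\rho^2\mathcal W). \tag{C.8}
$$

*Step 2: momentum.* By Eq. (9), $\mathcal P=\langle u_\tau,u_x\rangle$ obeys $(J\mathcal P)_\tau=J\langle f,u_x\rangle$. The momentum of $u^\circ$ vanishes by parity. Equation (B.3) and the bound on $f$ thus give $\mathcal P=O(\varepsilon R^{C_0})$.

On the other hand, Eq. (C.7) gives $\mathcal P=-\tilde MX_\tau+O(\rho\mathcal W+\varepsilon\rho)$. Combining this with Eq. (C.8) and $q_s=O(\varepsilon)$, we find
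$$
|X_\tau|\lesssim\varepsilon R^{C_0}+\rho\mathcal W,\qquad|e_i-E|\lesssim\varepsilon R^{C_0}\rho+\rho^2\mathcal W. \tag{C.9}
$$

*Step 3: radiation.* Apply Eq. (A.1) to $w$, now with $h=\frac12\ln R$. Then $H\simeq\mathcal W^2$, and $|B\cos U|\lesssim\rho^2$ by Eq. (A.2). The flux term satisfies $|G_s|\lesssim\varepsilon D_2^2\lesssim\varepsilon^{5/2}$.

To estimate $\langle Pw,Bw\rangle$ we use Eq. (C.2). By Eqs. (C.3) and (C.9), $|A|\lesssim\rho(\mathcal W+\varepsilon R^{C_0})$. The terms $A_i\varphi_i$ gain a further factor $\rho$, because $\langle\varphi_i,Bw\rangle=O(\rho\mathcal W)$ by Eq. (C.7). The terms with $e_i-E$ are bounded by Eq. (C.9). Finally, $\|\Theta\|\lesssim\varepsilon|A|+\varepsilon\rho+\mathcal W^2\lesssim\varepsilon\rho$. Altogether,
$$
H_\tau\lesssim(\rho/h+\rho^2)H+\varepsilon R^{C_0}\rho H^{1/2}+\varepsilon^{5/2}.
$$
Since $\int\rho\,d\tau/h\le1/\theta$, Gronwall's inequality gives $\mathcal W\lesssim\tilde\varepsilon$.

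*Step 4: positions.* Equation (C.9) now gives $|X_\tau|+\rho|X-X^\circ|\lesssim\tilde\varepsilon$.

For $\psi=\sinh\xi$, Eq. (C.8) reads $\psi_\tau^2=1+E\psi^2+O(\tilde\varepsilon\tau)$. Both $\psi_\tau$ and $\psi_\tau^+$ are $1+o(1)$ for $\tau\le\tau_*$, so
$$
|(\psi-\psi^+)_\tau|\lesssim\varepsilon\tau|\psi-\psi^+|+\tilde\varepsilon\tau.
$$
Since $\int\varepsilon\tau\,d\tau\le1$, it follows that $|\psi-\psi^+|\lesssim\tilde\varepsilon\tau^2$ and $|(\psi-\psi^+)_\tau|\lesssim\tilde\varepsilon\tau$. Thus $|a_\tau|+\rho|a|\lesssim\tilde\varepsilon$. We have already bounded $a_s$. ∎

### C.4. Completion of the proof

We fix the parameters in the following order.

1. With $C_1$ from Lemma 4, set $\gamma=\delta/(6C_1+3)$ and $p=\lceil C_1/(2\gamma)\rceil$.
2. Set $k_p=1$ and $k_j=3k_{j+1}+1$ for $j<p$. This fixes $k_0$, and hence $C_0$.
3. Choose $\theta$ so small that Eqs. (B.3) and (C.5) hold.
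4. Choose $n$ and $m$ as required in Sec. B.2.

Equation (B.3) then gives Eqs. (13) and (14) for $|\tau|\le R$.

Let $r_j=\min(R\varepsilon^{-j\gamma/C_1},\tau_*)$, so that $r_0=R$ and $r_p=\tau_*$. We claim that
$$
D_{k_j}(r_j)\lesssim\varepsilon^{1-\gamma},\qquad0\le j\le p. \tag{C.10}
$$
The case $j=0$ follows from Eq. (B.3).

Assume the claim up to $j$. Apply Lemma 4 on $[r_j,r_{j+1}]$, at every $s_0$, with $\ell=\varepsilon^{-1/2}$ and $\omega\simeq\varepsilon^{1-\gamma}$. Its smallness condition holds, because $\ell\tau_*\omega\varepsilon^{-\gamma}\lesssim\varepsilon^\gamma$. We obtain $D_{3k_{j+1}}\lesssim\varepsilon^{1-2\gamma}$ on this interval.

Lemma 5 now applies on $[R,r_{j+1}]$, and gives $D_0\lesssim\varepsilon^{1-\gamma/2}$. The Landau–Kolmogorov interpolation inequality then yields
$$
D_{k_{j+1}}\lesssim D_0^{2/3}D_{3k_{j+1}}^{1/3}\lesssim\varepsilon^{1-\gamma}
$$
at $r_{j+1}$. This proves Eq. (C.10).

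It remains to go from $\tau_*$ to an arbitrary later point $(\tau_2,s_0)$ of the region in part (ii). Set $\lambda=(3C_1+2)\gamma$. We apply Lemma 4 with
$$
k=1,\qquad\ell=\varepsilon^{-1/2+2\lambda},\qquad\omega\simeq\varepsilon^{1-\gamma-\lambda}.
$$
Its first hypothesis follows from Eq. (C.10) with $j=p$. Since $\tau_2/\tau_*\le\Lambda\varepsilon^{-3\gamma}$, the second follows from
$$
\ell\tau_2\,\omega\,(\tau_2/\tau_*)^{C_1}\lesssim\varepsilon^{\lambda-\gamma-3C_1\gamma}=\varepsilon^\gamma.
$$
We conclude that
$$
|\mathbf v|\lesssim\varepsilon^{1-(6C_1+3)\gamma}=\varepsilon^{1-\delta}
$$
at every point of that region with $\tau\ge R$. Consequently,
$$
\sup_x|u-U(q^+)|\lesssim|a|+\varepsilon+\mathcal W\lesssim\varepsilon^{1-\delta}\tau.
$$
Since $X^*-X^\circ=O(\varepsilon\tau)$, Eq. (14) follows, and the theorem is proved. ∎
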